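\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\PConf}{\mathrm{PConf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\MSSP}{\mathrm{MSSP}}
\newcommand{\motcomp}{\widehat{\mathcal{M}_\LL}}
\newcommand{\ul}[1]{\underline{#1}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
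\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Motivic random variables as orbit counts]{Motivic random variables on configuration spaces as orbit counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Howe's theorem that the cycle counts on configuration spaces of a complex variety are asymptotically independent binomial motivic random variables. The proof covers general motivic measures as well as the Hodge realization. We realize the cycle counts as integer-valued functions on a finite set, the set of conjugacy classes of subgroups of $S_n$. A single double count then gives their exact joint distribution for every $n$, and the limit is read off from the binomial theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Howe \cite{Howe} computed the stable Euler characteristics of the local systems on configuration spaces that occur in representation stability \cite{Church}, working in the Grothendieck ring of varieties in the manner of Vakil and Wood \cite{VW}. The analogous formulas over a finite field, due to Chen \cite{Chen}, have a simple source. There a configuration is a set of closed points, so if the variety has $M_k$ closed points of degree $k$, then exactly $\prod_k\binom{M_k}{l_k}$ configurations have $l_k$ points of degree $k$ for each $k$. Over $\CC$ there are no such points to count, and Howe reaches his theorem indirectly, through power structures and labeled configuration spaces.

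We show that the count $\prod_k\binom{M_k}{l_k}$ has a meaning and a direct proof in the rationalized Grothendieck ring of complex varieties (Theorem \ref{thm:exact} below), and we deduce Howe's theorem from it. For Hodge structures and Chow motives this count is a formula of Getzler \cite{Getzler}, and our interpretation of it is close in spirit to constructions of Denef--Loeser \cite{DL} and Bourqui \cite{Bourqui}. Appendix \ref{appendix} describes what we owe to these and other works.

\subsection{Stabilization of character polynomials}\label{subsec:intro-stab}
Throughout, $Y$ is a quasi-projective complex variety of dimension $d\geq1$. (In dimension $0$ the configuration spaces are eventually empty.) Let $\PConf^n(Y)$ be the variety of injections of $\ul n=\{1,\dots,n\}$ into $Y$, and let $\Conf^n(Y)=\PConf^n(Y)/S_n$. Write $K=K_0(\Var/\CC)$, and define $M_1,M_2,\ldots\in K_\QQ=K\otimes\QQ$ by\footnote{These are the elements $(p_k',[Y])$ of \cite{Howe}. The factor $1+t^k$ printed in this Euler product in \cite[\S1.1, \S5.2]{Howe} should read $1-t^k$, as it does in \cite[\S2.2]{Howe}.}
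\begin{equation}\label{eqn:M}
Z_Y(t):=\sum_{j\geq0}[\Sym^jY]\,t^j=\prod_{k\geq1}(1-t^k)^{-M_k}.
\end{equation}

A \emph{character polynomial} is an element $p\in\QQ[X_1,X_2,\ldots]$. Reading $X_k$ as the number of $k$-cycles makes $p$ the character of a $\QQ$-virtual representation $\pi_{p,n}$ of $S_n$. A representation $\pi$ of $S_n$ gives a local system $\Vc_\pi$ on $\Conf^n(Y)$, with Hodge Euler characteristic
\[
\chi_\HS(\Vc_\pi)=\sum_i(-1)^i\left[\Gr_W\left(H^i_c(\PConf^n(Y),\QQ)\otimes\pi\right)^{S_n}\right]
\]
in the Grothendieck ring $K_0(\HS)$ of polarizable Hodge structures. We extend this linearly to virtual $\pi$. We write $x\mapsto x_\HS$ for the Hodge measure, which sends the class of a variety $T$ to $\sum_i(-1)^i[\Gr_WH^i_c(T,\QQ)]$, and we take limits in the completion $\widehat{K_0(\HS)_\QQ}$ in which classes of very negative weight are small.

\begin{maintheorem}[Howe]\label{thm:hodge}
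Let $Y$ be smooth and connected. For every character polynomial $p$ the limit
\[
\EE_\infty[p]=\lim_{n\to\infty}\frac{\chi_\HS(\Vc_{\pi_{p,n}})}{[\Conf^n(Y)]_\HS}
\]
exists. Moreover,
\[
\EE_\infty\left[(1+t)^{X_k}\right]=\left(1+\frac{\QQ(dk)}{1+\QQ(dk)}\,t\right)^{(M_k)_\HS}
\]
and
\[
\EE_\infty\Big[\prod_k(1+t_k)^{X_k}\Big]=\prod_k\EE_\infty\left[(1+t_k)^{X_k}\right].
\]
\end{maintheorem}

\subsection{Generalized configuration spaces}
For $\tau=(\tau_1,\dots,\tau_m)\in\ZZ_{\geq0}^m$, let $\Conf^{n}_\tau(Y)$ parameterize configurations of $n$ points of which $\tau_i$ carry the label $i$ and the others are unlabeled.

\begin{maincorollary}[Howe]\label{cor:hodge}
For $Y$ smooth and connected, $[\Conf^n_\tau(Y)]_\HS/[\Conf^n(Y)]_\HS$ converges to the coefficient of $u_1^{\tau_1}\cdots u_m^{\tau_m}$ in
\[
\prod_k\left(1+\frac{\QQ(dk)}{1+\QQ(dk)}(u_1^k+\dots+u_m^k)\right)^{(M_k)_\HS}.
\]
\end{maincorollary}

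\begin{remark}
These are \cite[Theorem A and Corollary B]{Howe}. We prove them in the stronger form of \cite[Theorem 5.2 and Corollary 5.3]{Howe}, which allows singular $Y$ and general motivic measures; see Theorem \ref{thm:general} and Corollary \ref{cor:general}.
\end{remark}

\subsection{The exact distribution}
Howe lifts $\chi_\HS(\Vc_{\pi_{p,n}})$ to a class $I_n(p)\in K_\QQ$, whose definition we recall in Section \ref{sec:covers}. All of the stabilization results will follow from a formula for this class that needs no hypothesis on $Y$ beyond quasi-projectivity.

\begin{maintheorem}\label{thm:exact}
For every character polynomial $p$ and every $n\geq0$,
\[
I_n(p)=\sum_{l_1+2l_2+\dots=n}p(l_1,l_2,\ldots)\prod_k\binom{M_k}{l_k}\qquad\text{in }K_\QQ.
\]
\end{maintheorem}

\subsection{Sketch of proofs}
Over a finite field, each configuration determines a Frobenius conjugacy class in $S_n$. In its place we use a random \emph{subgroup} $H\subset S_n$, whose law is fixed by asking that the average number of $H$-fixed points in an $S_n$-set be the normalized class of the associated cover of $\Conf^n(Y)$. Then $X_k$ is just the number of orbits of $H$ of size $k$. To find the joint law of the $X_k$, we sort tuples of effective zero-cycles by their support, once on a finite set and once on $Y$. The same integers appear as coefficients both times, and comparing the two expansions proves Theorem \ref{thm:exact}.

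This double count replaces the main steps of \cite{Howe}: the power structure of \cite{GLM} and its geometric description (over $\CC$, over a base, and over finite fields), its conversion into Euler products, the basis of labeled configuration spaces from \cite{VW}, the verification of identities by point counts, and the proof that the theorem is equivalent to its corollary. Labeled configuration spaces now appear only in the corollary. The final passage from a generating function to a limit is the usual one, and we include its proof.

\subsection{Outline}
Section \ref{sec:covers} recalls the definition of $I_n$. Section \ref{sec:measure} constructs the random subgroup and proves Theorem \ref{thm:exact}. Section \ref{sec:limit} lets $n$ tend to infinity.

\subsection{Notation}
A \emph{type} is a sequence $l=(l_1,l_2,\ldots)$ of non-negative integers, almost all zero. We put $|l|=\sum_k kl_k$, and $\binom{x}{l}=\prod_k\binom{x_k}{l_k}$ for any sequence $x$ in a $\QQ$-algebra, such as $X=(X_k)$ or $M=(M_k)$. The polynomials $\binom Xl$ form a basis of $\QQ[X_1,X_2,\ldots]$. Powers of series always mean $f^r=\exp(r\log f)$, and linear maps act on series coefficient by coefficient. Varieties are reduced, but may be reducible.

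\section{Character polynomials and covers}\label{sec:covers}

Define character polynomials $h_j$ by
\begin{equation}\label{eqn:h}
\sum_{j\geq0}h_jt^j=\prod_{k\geq1}(1-t^k)^{-X_k}.
\end{equation}
For $j\geq1$, $h_j-X_j$ is a polynomial in $X_1,\dots,X_{j-1}$, so $h_1,h_2,\ldots$ freely generate $\QQ[X_1,X_2,\ldots]$. In particular this ring is spanned by the products $h_a=h_{a_1}\cdots h_{a_m}$, where $m\geq1$ and $a\in\ZZ_{\geq0}^m$.

For $T$ a finite set or a quasi-projective variety, put $\Sym^aT=\prod_i\Sym^{a_i}T$. Its points are $m$-tuples of effective zero-cycles on $T$, and the \emph{support} of a tuple is the union of the supports of its entries. By (\ref{eqn:M}) and (\ref{eqn:h}),
\begin{equation}\label{eqn:hM}
h_a(M)=[\Sym^aY].
\end{equation}

A finite $S_n$-set $A$ gives a finite \'etale cover
\[
A_Y=(\PConf^n(Y)\times A)/S_n\longrightarrow\Conf^n(Y).
\]
For example, $\ul n_Y$ is the universal configuration $\{(y,c):y\in c\}$. The class $I_n(p)$ is defined as follows (it is written $\alpha([p]_n)$ in \cite[\S5.1]{Howe}). Express $p$ in the $h_j$, substitute for $h_j$ the class in $K_0(\Var/\Conf^n(Y))$ of the $j$th relative symmetric power of $\ul n_Y$, and forget the map to $\Conf^n(Y)$.

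The functor $A\mapsto A_Y$ takes products to fiber products and symmetric powers to relative symmetric powers, as one sees after pulling back to $\PConf^n(Y)$. So $I_n$ is the $\QQ$-linear map determined by
\begin{equation}\label{eqn:I}
I_n(h_a)=[(\Sym^a\ul n)_Y].
\end{equation}

\section{A finite probability space}\label{sec:measure}

\subsection{The random subgroup}
Let $\Omega_n$ be the set of conjugacy classes of subgroups of $S_n$. The following lemma is the invertibility of Burnside's table of marks \cite[\S180]{Burnside}.

\begin{lemma}\label{lem:measure}
There is a unique function $\mu_n:\Omega_n\to K_\QQ$ such that, for every finite $S_n$-set $A$,
\[
[A_Y]=\sum_{H\in\Omega_n}|A^H|\,\mu_n(H).
\]
\end{lemma}
\begin{proof}
Both sides are additive in $A$, so we need only solve the equations for $A=S_n/G$, $G\in\Omega_n$. Now $(S_n/G)^H$ is nonempty exactly when $H$ is conjugate to a subgroup of $G$. If $\Omega_n$ is listed by increasing group order, the integer matrix of this system is therefore triangular with nonzero diagonal.
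\end{proof}

We regard $\mu_n$ as a measure on $\Omega_n$. Its total mass is $[\Conf^n(Y)]$. Let $X(H)$ be the type whose $k$th entry is the number of orbits of size $k$ of $H$ on $\ul n$. An $H$-fixed effective zero-cycle on $\ul n$ is a sum of orbits with multiplicities, so by (\ref{eqn:h})
\begin{equation}\label{eqn:marks}
|(\Sym^a\ul n)^H|=h_a(X(H)).
\end{equation}
For a type $l$ with $|l|=n$, let $w_l=\sum_{X(H)=l}\mu_n(H)$ be the mass of the event $X=l$. Then
\begin{equation}\label{eqn:integral}
I_n(p)=\sum_{H\in\Omega_n}p(X(H))\,\mu_n(H)=\sum_{|l|=n}p(l)\,w_l .
\end{equation}
Indeed, this holds for $p=h_a$ by (\ref{eqn:I}), Lemma \ref{lem:measure} and (\ref{eqn:marks}), and so for all $p$ by linearity.

\subsection{Sorting by support}
We will use the standard fact that the source and target of a bijective morphism of complex varieties have the same class in $K$. (In characteristic zero such a morphism is an isomorphism over a dense open set, and one concludes by noetherian induction.)

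\begin{proof}[Proof of Theorem \ref{thm:exact}]
By (\ref{eqn:integral}) it suffices to show that $w_l=\binom Ml$.

Fix $a\in\ZZ_{\geq0}^m$. If a group acts on a finite set $T$, then a fixed element of $\Sym^aT$ with support all of $T$ amounts to a choice of a nonzero multiplicity vector $v_O\in\ZZ_{\geq0}^m$ for each orbit $O$, subject to $\sum_O|O|\,v_O=a$. The number of these elements thus depends only on the type $l$ recording the orbit sizes. Call it $N_l$. It is zero if $|l|>\sum_i a_i$.

First we sort on a finite set. For $H\subset S_n$, the support of an $H$-fixed element of $\Sym^a\ul n$ is a union of orbits. There are $\binom{X(H)}{l}$ unions of type $l$, and each is the support of $N_l$ fixed elements. By (\ref{eqn:marks}), the equation
\begin{equation}\label{eqn:first}
h_a=\sum_lN_l\binom Xl
\end{equation}
therefore holds at $X(H)$. Every type equals $X(H)$ for some $n$ and some cyclic $H$, so (\ref{eqn:first}) is an identity of polynomials.

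Next we sort on $Y$. Let $F_n\subset\Sym^a\ul n$ be the $S_n$-set of tuples with support all of $\ul n$. Pushing a tuple forward along an injection $\ul n\to Y$ defines a morphism
\[
\bigsqcup_n\,(F_n)_Y\longrightarrow\Sym^aY .
\]
It is bijective: to write a tuple on $Y$ as such a pushforward is to number the points of its support, and $S_n$ permutes the numberings transitively. Since $|F_n^H|=N_{X(H)}$, equation (\ref{eqn:hM}) and Lemma \ref{lem:measure} give
\begin{equation}\label{eqn:second}
h_a(M)=\sum_n[(F_n)_Y]=\sum_lN_l\,w_l .
\end{equation}

By (\ref{eqn:first}) and (\ref{eqn:second}), the linear map sending each basis element $\binom Xl$ to $w_l$ sends $h_a$ to $h_a(M)$. The $h_a$ span, so this map is evaluation at $M$. Hence $w_l=\binom Ml$.
\end{proof}

\begin{example}
For $a=(1,1)$ and $a=(2)$, the identity (\ref{eqn:first}) reads
\[
h_1^2=X_1+2\binom{X_1}2,\qquad h_2=X_1+\binom{X_1}2+X_2 .
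\]
The matching decompositions are $[Y^2]=[Y]+[\PConf^2(Y)]$ and $[\Sym^2Y]=[Y]+[\Conf^2(Y)]$. They show that the trivial subgroup of $S_2$ has mass $\binom{[Y]}2$ and that $S_2$ itself has mass $M_2$.
\end{example}

\section{Proofs of Theorem \ref{thm:hodge} and Corollary \ref{cor:hodge}}\label{sec:limit}

\subsection{General versions}
Let $\LL=[\mathbb A^1]$, let $\motcomp$ be the completion of $K[\LL^{-1}]$ for the dimension filtration, and put $q=\LL^{-d}$. As in \cite{VW,Howe}, we consider a motivic measure given by a continuous ring homomorphism $\phi:\motcomp\to R$ to a separated topological ring. We say that $Y$ satisfies $\MSSP_\phi^*$ if
\[
\gamma=\lim_{n\to\infty}\phi\left(q^n[\Conf^n(Y)]\right)
\]
exists and is invertible. (One may equally use $\Sym^nY$ here; see Remark \ref{rmk:sym}.) In that case we set, for large $n$,
\[
\EE_{\phi,n}[p]=\phi(I_n(p))\big/\phi([\Conf^n(Y)])\in R_\QQ .
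\]
As is implicit in \cite{Howe}, this division presupposes that the units of $R$ form an open set on which inversion is continuous, which is true of every complete filtered ring. On $R_\QQ$ one may use any ring topology for which $R\to R_\QQ$ is continuous, since we will only take limits in $R$ and multiply them by constants.

\begin{theorem}\label{thm:general}
Suppose that $Y$ satisfies $\MSSP_\phi^*$. Then $\EE_{\phi,n}[p]$ converges for every character polynomial $p$, and
\begin{equation}\label{eqn:law}
\lim_{n\to\infty}\EE_{\phi,n}\Big[\prod_k(1+t_k)^{X_k}\Big]=\prod_k\left(1+\frac{t_k}{1+\phi(\LL)^{dk}}\right)^{\phi(M_k)}.
\end{equation}
\end{theorem}

Setting all but one variable to zero in (\ref{eqn:law}) shows that $X_k$ is asymptotically binomial, with parameters $\phi(M_k)$ and $1/(1+\phi(\LL)^{dk})$. Each power of $X_k$ is a linear combination of the $\binom{X_k}i$, so the product form of (\ref{eqn:law}) says that the limiting joint moments factor. This is asymptotic independence in the sense of \cite[\S4]{Howe}.

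\begin{corollary}\label{cor:general}
If $Y$ satisfies $\MSSP_\phi^*$, then $\phi([\Conf^n_\tau(Y)])/\phi([\Conf^n(Y)])$ converges in $R_\QQ$ to the coefficient of $u_1^{\tau_1}\cdots u_m^{\tau_m}$ in
\[
\prod_k\left(1+\frac{u_1^k+\dots+u_m^k}{1+\phi(\LL)^{dk}}\right)^{\phi(M_k)}.
\]
\end{corollary}

\subsection{Proofs of Theorem \ref{thm:general} and Corollary \ref{cor:general}}
We need a dominated convergence statement, which is a form of \cite[Lemma 5.4]{VW}.

\begin{lemma}\label{lem:limit}
Let $\sum e_ns^n=B(s)\sum c_ns^n$ in $K[[s]]$, where $B(s)=\sum b_js^j$. Suppose that $c_n$ has dimension at most $nd$, that $b_jq^j\to0$ in $\motcomp$, and that $\phi(q^nc_n)\to c$. Then $\phi(q^ne_n)\to\phi(B(q))\,c$.
\end{lemma}
\begin{proof}
In the sum $q^ne_n=\sum_{j\leq n}(b_jq^j)(q^{n-j}c_{n-j})$, the second factors have dimension at most $0$. So the part with $j>J$ tends to $0$ as $J\to\infty$, uniformly in $n$, and by continuity so does its image under $\phi$. For fixed $J$, the image of the remaining part tends to $\phi(\sum_{j\leq J}b_jq^j)\,c$ as $n\to\infty$. Now let $J\to\infty$.
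\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Theorem \ref{thm:exact} and the binomial theorem,
\[
\sum_nI_n\Big(\prod_k(1+t_k)^{X_k}\Big)s^n
=\sum_l\prod_k\binom{M_k}{l_k}\big(s^k(1+t_k)\big)^{l_k}
=\prod_k(1+s^k+s^kt_k)^{M_k}.
\]
At $t_1=t_2=\dots=0$ this says that $C(s):=\sum_n[\Conf^n(Y)]s^n$ equals $\prod_k(1+s^k)^{M_k}$. Factoring out this product and taking the coefficient of $\prod_kt_k^{l_k}$, we get
\begin{equation}\label{eqn:genfun}
\sum_nI_n\left(\binom Xl\right)s^n=\binom Ml\,B_l(s)\,C(s),\qquad B_l(s)=\prod_k\left(\frac{s^k}{1+s^k}\right)^{l_k}.
\end{equation}
The series $B_l$ has integer coefficients and $d\geq1$, so Lemma \ref{lem:limit} applies to $B_l(s)C(s)$. Thus $\phi\big(q^nI_n(\binom Xl)\big)$ tends to $\binom{\phi(M)}l\phi(B_l(q))\,\gamma$. Dividing by $\phi(q^n[\Conf^n(Y)])$, which tends to $\gamma$, gives
\[
\lim_{n\to\infty}\EE_{\phi,n}\left[\binom Xl\right]=\prod_k\binom{\phi(M_k)}{l_k}\left(\frac1{1+\phi(\LL)^{dk}}\right)^{l_k}.
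\]
These are the coefficients of (\ref{eqn:law}), and the $\binom Xl$ span the character polynomials.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general}]
We have $\Conf^n_\tau(Y)=A_Y$, where $A$ is the set of partial labelings of $\ul n$ that use the label $i$ exactly $\tau_i$ times. A labeling is fixed by $H$ precisely when each orbit is either unlabeled or labeled constantly. So $|A^H|=p_\tau(X(H))$, where $p_\tau$ is the coefficient of $u_1^{\tau_1}\cdots u_m^{\tau_m}$ in $\prod_k(1+u_1^k+\dots+u_m^k)^{X_k}$. By Lemma \ref{lem:measure} and (\ref{eqn:integral}), $[\Conf^n_\tau(Y)]=I_n(p_\tau)$. Now put $t_k=u_1^k+\dots+u_m^k$ in (\ref{eqn:law}).
\end{proof}

\begin{remark}\label{rmk:sym}
As noted in \cite{Howe}, $\MSSP_\phi^*$ holds if and only if $\phi(q^n[\Sym^nY])$ converges to a unit. Indeed, an effective zero-cycle is uniquely the sum of a reduced one and twice an effective one, so $Z_Y(s)=Z_Y(s^2)C(s)$ in $K[[s]]$. The coefficient of $s^{2j}$ in $Z_Y(s^2)^{\pm1}$ has dimension at most $jd$. Hence Lemma \ref{lem:limit} applies with $B(s)=Z_Y(s^2)^{\pm1}$, and the two values $B(q)$ are mutually inverse.
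\end{remark}

\subsection{The Hodge realization}
It remains to check that the Hodge measure fits this setting. We use only the basic properties of the mixed Hodge structure on $H^i_c$ \cite{Deligne}: it has weights at most $i$, and it is compatible with the K\"unneth isomorphism and with $H^i_c(T/G)=H^i_c(T)^G$ for a finite group $G$.

\begin{proof}[Proof of Theorem \ref{thm:hodge} and Corollary \ref{cor:hodge}]
By the bound on weights, the Hodge measure extends continuously to $\phi:\motcomp\to\widehat{K_0(\HS)_\QQ}$, with $\phi(q)=\QQ(d)$. As $Y$ is irreducible, $\Gr_WH^*_c(Y)=\QQ(-d)\oplus V$, where $\QQ(-d)$ lies in degree $2d$ and $V$ has weights at most $2d-1$. Since $H_c^*(\Sym^nY)$ is the $n$th graded symmetric power of $H_c^*(Y)$,
\[
\phi(q^n[\Sym^nY])=\sum_{j=0}^n\QQ(dj)\,\chi(\Sym^jV),
\]
where $\chi$ is the alternating sum over cohomological degrees. The term $j=0$ is $1$ and the $j$th term has weights at most $-j$. So the sum converges to a unit, and $\MSSP_\phi^*$ holds by Remark \ref{rmk:sym}.

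Next, (\ref{eqn:marks}) for cyclic $H$ shows that $\pi_{h_a,n}$ is the permutation representation $\QQ[A]$ on $A=\Sym^a\ul n$, and
\[
\left(H^i_c(\PConf^n(Y))\otimes\QQ[A]\right)^{S_n}=H^i_c(\PConf^n(Y)\times A)^{S_n}=H^i_c(A_Y).
\]
By (\ref{eqn:I}), $\chi_\HS(\Vc_{\pi_{p,n}})=\phi(I_n(p))$ for $p=h_a$, and hence for all $p$.\footnote{In \cite{Howe}, $\chi_\HS$ is defined using the mixed Hodge structures of \cite{Arapura}. These are compatible with the Leray spectral sequence, so that definition also assigns $[A_Y]_\HS$ to $\QQ[A]$, and by linearity it agrees with ours.} The two statements are now the special cases of Theorem \ref{thm:general} and Corollary \ref{cor:general} for this $\phi$.
\end{proof}

\appendix

\section{Relation with earlier work}\label{appendix}

Getzler \cite{Getzler} computed the trace of a permutation of cycle type $l$ on the Hodge Euler characteristic of $\PConf^n(Y)$. His answer is the image of $\binom Ml$ multiplied by the order of the centralizer, and it is equivalent to the Hodge realization of Theorem \ref{thm:exact}. His proof uses plethysm for representations of symmetric groups in Karoubian tensor categories. It applies to Chow motives, but does not reach $K_\QQ$; see \cite[Example 5.4 and Appendix A]{Howe}. Formula (\ref{eqn:genfun}) lifts \cite[Theorem A.2]{Howe} to $K_\QQ$. Its point-counting form is \cite[Theorem 3]{Chen}, and in passing from it to the limit we follow Chen and Howe. Theorem \ref{thm:exact} could also be extracted from the identities for labeled configuration spaces in \cite[\S5.3]{Howe}, so our contribution is its direct proof. Stratifying products of symmetric powers by coincidences among the points is an old device, used in particular in \cite{VW}.

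Denef and Loeser \cite{DL} attach a virtual Chow motive to the locus where a Galois cover has a given cyclic decomposition group. Bourqui \cite[\S2]{Bourqui} studied the exponents $M_k$, and applied their construction to $\PConf^k(Y)\to\Conf^k(Y)$ to obtain a Chow motive of closed points of degree $k$ and to prove Euler product expansions. The measure $\mu_n$ is an elementary substitute for this construction. Cyclic subgroups detect only the permutation character of $A$. Using all subgroups detects $A$ itself, which is why Lemma \ref{lem:measure} holds in $K_\QQ$ with no input from the theory of motives.

The use of Burnside rings to compute in Grothendieck rings of varieties is also not new; see R\"okaeus \cite{Rokaeus} and Bergh \cite{Bergh}. Formula (\ref{eqn:marks}) is classical (compare \cite{DS,Bergh}). The functor $A\mapsto A_Y$ occurs in \cite[\S5.1]{Howe}, where it serves to compare $I_n(p)$ with local systems.

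Since \cite{Howe}, broader frameworks for motivic probability have been built on motivic Euler products \cite{BH} and on $\lambda$-rings \cite{HoweLambda}, and Calleja and Hablicsek \cite{CH} have studied a form of motivic stability that is uniform in the representation. We do not use or reprove those results.

\begin{thebibliography}{99}

\bibitem{Arapura} D.~Arapura, \emph{The Leray spectral sequence is motivic}, Invent. Math. \textbf{160} (2005), 567--589.

\bibitem{Bergh} D.~Bergh, \emph{Motivic classes of some classifying stacks}, arXiv:1409.5404.

\bibitem{BH} M.~Bilu and S.~Howe, \emph{Motivic Euler products in motivic statistics}, arXiv:1910.05207.

\bibitem{Bourqui} D.~Bourqui, \emph{Produit eul\'erien motivique et courbes rationnelles sur les vari\'et\'es toriques}, arXiv:math/0602094.

\bibitem{Burnside} W.~Burnside, \emph{Theory of groups of finite order}, 2nd ed., Cambridge University Press, 1911.

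\bibitem{CH} A.~Calleja and M.~Hablicsek, \emph{Strong motivic representation stability of configuration spaces of fibers}, arXiv:2612.46531.

\bibitem{Chen} W.~Chen, \emph{Twisted cohomology of configuration spaces and spaces of maximal tori via point-counting}, arXiv:1603.03931.

\bibitem{Church} T.~Church, \emph{Homological stability for configuration spaces of manifolds}, Invent. Math. \textbf{188} (2012), 465--504.

\bibitem{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57; \textbf{44} (1974), 5--77.

\bibitem{DL} J.~Denef and F.~Loeser, \emph{Motivic integration and the Grothendieck group of pseudo-finite fields}, arXiv:math/0207163.

\bibitem{DS} A.~Dress and C.~Siebeneicher, \emph{The Burnside ring of the infinite cyclic group and its relations to the necklace algebra, $\lambda$-rings, and the universal ring of Witt vectors}, Adv. Math. \textbf{78} (1989), 1--41.

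\bibitem{Getzler} E.~Getzler, \emph{Mixed Hodge structures of configuration spaces}, arXiv:alg-geom/9510018.

\bibitem{GLM} S.~M. Gusein-Zade, I.~Luengo and A.~Melle-Hern\'andez, \emph{A power structure over the Grothendieck ring of varieties}, Math. Res. Lett. \textbf{11} (2004), 49--57.

\bibitem{Howe} S.~Howe, \emph{Motivic random variables and representation stability I: Configuration spaces}, arXiv:1610.05723.

\bibitem{HoweLambda} S.~Howe, \emph{Random matrix statistics and zeroes of $L$-functions via probability in $\lambda$-rings}, arXiv:2412.19295.

\bibitem{Rokaeus} K.~R\"okaeus, \emph{The computation of the classes of some tori in the Grothendieck ring of varieties}, arXiv:0708.4396.

\bibitem{VW} R.~Vakil and M.~M. Wood, \emph{Discriminants in the Grothendieck ring}, Duke Math. J. \textbf{164} (2015), 1139--1185; arXiv:1208.3166.

\end{thebibliography}

\end{document}
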